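\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[inner=3cm,outer=3cm,bottom=3.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Quot}{Quot}
\newcommand{\DiffR}{\mathrm{Diff}_{R/A}}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{headcor}[headthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{setup}[lemma]{Setup}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Noetherian operators, maximal subfields and linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

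\begin{abstract}
We give a short proof of Cid-Ruiz's theorem on the existence of Noetherian
operators for primary submodules, in its full generality. The operators are the
linear forms on a module of finite length, taken over a maximal subfield of an
Artinian local ring. The same construction yields a sharp bound for their order
when the residue field is inseparable.
\end{abstract}

\subjclass[2020]{Primary: 13N10, Secondary: 13A15, 13E10.}
\keywords{Noetherian operators, primary submodules, coefficient fields, symbolic powers.}

\maketitle

\section{Introduction}

Membership in a primary ideal can be tested by differential conditions.
Gr\"obner \cite{Gr} knew this for ideals supported at a point of affine space.
For complex polynomial rings, the general statement is the algebraic part of the
\textit{Fundamental Principle} of Ehrenpreis \cite{Eh} and Palamodov \cite{Pa},
and the operators that express the conditions are called \textit{Noetherian
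operators}. The algebraic theory has developed as follows.

\begin{itemize}
\item Brumfiel \cite{Br} treated algebras over a field, with operators that take
values in a residue field. Oberst \cite{Ob} treated polynomial rings over an
arbitrary field.
\item Cid-Ruiz \cite{CR} proved Theorem~\ref{thmA} below, which extends both works.
\item For polynomial rings in characteristic zero, there are constructions and
algorithms based on dual spaces and inverse systems in \cite{CHS,CHKL,CC}.
\item The later papers \cite{CS,CJ} deal with algebras essentially of finite type
over a field. They rely on the lemmas of \cite{CR} and on its main theorem,
respectively.
\end{itemize}

The purpose of this note is to prove Theorem~\ref{thmA} by one direct construction,
which covers all of its parts, for ideals and modules, in every characteristic.
We write $\Sol(\EE)$ for the common kernel of a set $\EE$ of operators. The rest
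of the notation is recalled in Section~\ref{sec_diff}.

\begin{headthm}[{\cite[Theorem A, Theorems 3.11 and 3.15]{CR}}]
\label{thmA}
Let $A\subset R$ be Noetherian rings, with $A$ a domain, and let $\pp\subset R$ be
a prime with $\pp\cap A=0$. Put $Q=\Quot(A)$ and $k=R_\pp/\pp R_\pp$. Let $U$ be a
$\pp$-primary submodule of a finitely generated $R$-module $M$.
\begin{enumerate}[\rm (i)]
\item If the ring $k\otimes_Q R_\pp$ is Noetherian, then $U=\Sol(\EE)$ for an
$(R\otimes_A R)$-submodule $\EE\subseteq\DiffR(M,k)$ that is finitely generated
over $R_\pp$.
\item Let $R$ be essentially of finite type over $A$, and let $N\neq0$ be a
torsion-free $R/\pp$-module.
\begin{enumerate}[\rm (a)]
\item We have $U=\Sol(\EE)$ for an $(R\otimes_A R)$-submodule
$\EE\subseteq\DiffR(M,N)$ that is finitely generated over $R$.
\item If $k$ is separable over $Q$ (for instance, if $Q$ is perfect) and
$\pp^{n+1}M\subseteq U$, then such an $\EE$ can be found inside $\DiffR^n(M,N)$.
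\end{enumerate}
\end{enumerate}
\end{headthm}

The case of ideals is $M=R$. The condition $N\ne0$ is necessary and is implicit
in \cite{CR}. There $N$ is assumed to be finitely generated, which we do not need.

\medskip

The construction is the following. We choose a suitable maximal subfield $L$ of
the Artinian ring $R_\pp/\pp^{n+1}R_\pp$, and we take
\[
\EE\;=\;\Hom_L\big(M_\pp/U_\pp,\;k\big),
\]
regarded as a set of maps on $M$. Its solution set is $U$, because linear forms
separate the points of a vector space. The maximality of $L$ makes $k$ purely
inseparable over $L$, and this forces \textit{every} element of $\EE$ to be a
differential operator. Part (ii) then follows by clearing denominators.

The proof in \cite{CR}, which is the only one that we know in this generality,
works with a subfield $\mathbb K$ of $R_\pp$ itself. In general the algebraic part
of $k$ does not lift to $R_\pp$ (see Example~\ref{ex_newton}), and so the operators
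have to be singled out among the $\mathbb K$-linear maps. This takes four tools:
\begin{itemize}
\item the localization theory of differential operators \cite[Lemma 2.7]{CR};
\item a correspondence between modules of operators and primary submodules of
$k\otimes_{\mathbb K}M_\pp$ \cite[Lemmas 3.8 and 3.14]{CR};
\item a faithful flatness argument to recover $U$ \cite[Lemma 3.7]{CR};
\item for part (ii.b), an isomorphism of associated graded rings
\cite[Proposition 3.9]{CR}, credited there to \cite[Proposition 4.1]{Br}.
\end{itemize}
None of them is needed below. We use only textbook field theory and elementary
properties of Noetherian rings.

The ingredients of our proof are classical, and our contribution to
Theorem~\ref{thmA} is the observation that they suffice. Lemma~\ref{lem_field} is
the maximal subfield argument from Cohen's structure theory \cite{Co}. The
principle that maps between modules of finite length are differential operators
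when they are linear over a large enough subfield occurs in Yekutieli's work on
residues \cite[\S1.4]{Ye1}, and duals over such subfields are studied in
\cite{Ye2}. Lifting a transcendence basis and tensoring with $k$ are ideas that
we keep from \cite{CR}, which builds on \cite{Br}.

\medskip

A small change in the construction extends part (ii.b) to inseparable residue
fields. We have not found the resulting bound in the literature.

\begin{headthm}
\label{thmB}
In the situation of Theorem~\ref{thmA}{\rm(ii)}, let $t_1,\dots,t_c$ be a
transcendence basis of $k$ over $Q$, and let $d$ be the inseparable degree of $k$
over $Q(t_1,\dots,t_c)$. If $\pp^{n+1}M\subseteq U$, then the module $\EE$ of part
{\rm(ii.a)} can be found inside $\DiffR^{nd}(M,N)$.
\end{headthm}

The bound $nd$ is attained in Example~\ref{ex_sharp}. It lets us compare the
symbolic powers $\pp^{(n)}=\pp^nR_\pp\cap R$ with the differential powers
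$\pp^{\{n\}_A}=\Sol\big(\DiffR^{n-1}(R,R/\pp)\big)$ introduced in \cite{CR}.

\begin{headcor}
\label{corC}
With $R$, $\pp$ and $d$ as in Theorem~\ref{thmB}, for all $n\ge0$ we have
\[
\pp^{\{nd+1\}_A}\;\subseteq\;\pp^{(n+1)}\;\subseteq\;\pp^{\{n+1\}_A}.
\]
\end{headcor}

When $k$ is separable over $Q$ we can take $d=1$, and we recover the
Zariski--Nagata type equality of \cite[Theorem C(ii)]{CR}. For a different
approach to imperfect ground fields, by means of $\mathbb Z$-linear operators,
see \cite{DGJ}.

\medskip

Section~\ref{sec_diff} fixes the notation and explains how to clear denominators.
Section~\ref{sec_main} completes the proof of Theorem~\ref{thmA}.
Section~\ref{sec_order} contains the proofs of Theorem~\ref{thmB} and
Corollary~\ref{corC}, and Section~\ref{sec_ex} contains three examples.

\section{Differential operators}
\label{sec_diff}

The material of this section is standard (see \cite[\S16]{EGA}), and we prove
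what we use.

\begin{setup}
\label{setup_basic}
All rings are commutative. We keep $A$, $R$, $\pp$, $Q$, $k$ and $M$ as in
Theorem~\ref{thmA}.
\end{setup}

For an $R$-module $N$, the ring $R\otimes_A R$ acts on $\Hom_A(M,N)$ by
$((r\otimes s)\delta)(w)=r\delta(sw)$. The action of $R$ alone is always through
$r\otimes1$. The kernel $\Delta$ of the multiplication map $R\otimes_A R\to R$ is
generated by the elements $\xi_r=1\otimes r-r\otimes1$, and $\xi_r\delta$ is the
commutator $[\delta,r]$. So the usual definition by iterated commutators reads
as follows.

\begin{definition}
The \textit{differential operators of order at most $e$} are the elements of
\[
\DiffR^e(M,N)=\big\{\delta\in\Hom_A(M,N)\mid \Delta^{e+1}\delta=0\big\}.
\]
The union of these modules over all $e\ge0$ is denoted by $\DiffR(M,N)$.
\end{definition}

\begin{remark}
\label{rem_finite}
(i) Let $C$ be a Noetherian algebra over a ring $B$, and let $J\subset C$ be an
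ideal with $C/J=B$. If a finitely generated $C$-module $W$ is killed by a power of
$J$, then it is finitely generated over $B$, since each $J^iW/J^{i+1}W$ is.

\smallskip\noindent
(ii) If $R$ is essentially of finite type over $A$, then $R\otimes_A R$ and
$k\otimes_Q R_\pp$ are essentially of finite type over $R$ and $k$, respectively.
Hence both are Noetherian.
\end{remark}

The next lemma is needed only for part (ii) of Theorem~\ref{thmA}.

\begin{lemma}
\label{lem_denom}
Let $R$ be essentially of finite type over $A$, and let $N\ne0$ be a torsion-free
$R/\pp$-module. For every $(R\otimes_A R)$-submodule $\EE'\subseteq\DiffR^e(M,k)$
there is an $(R\otimes_A R)$-submodule $\EE\subseteq\DiffR^e(M,N)$, finitely
generated over $R$, with $\Sol(\EE)=\Sol(\EE')$.
\end{lemma}

\begin{proof}
Since $R/\pp$ embeds in $N$, we may assume that $N=R/\pp\subseteq k$. By
Remark~\ref{rem_finite}, the module $P=(R\otimes_A M)/\Delta^{e+1}(R\otimes_A M)$
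is generated over $R$ by the classes of finitely many elements
$1\otimes w_1,\dots,1\otimes w_m$. For $\delta\in\EE'$, the $R$-linear map
$r\otimes w\mapsto r\delta(w)$ factors through $P$, and so
\begin{equation}
\label{eq_values}
\delta(M)\subseteq R\,\delta(w_1)+\dots+R\,\delta(w_m).
\end{equation}
Let $\EE=\{\delta\in\EE'\mid\delta(M)\subseteq R/\pp\}$, which is an
$(R\otimes_A R)$-submodule. By \eqref{eq_values}, evaluation at $w_1,\dots,w_m$
embeds $\EE$ in $(R/\pp)^m$, so $\EE$ is finitely generated over $R$. If
$\delta\in\EE'$ and $r\in R\setminus\pp$ is a common denominator of the
$\delta(w_i)$, then $r\delta\in\EE$ by \eqref{eq_values}, and
$\Ker(r\delta)=\Ker(\delta)$. Hence $\Sol(\EE)=\Sol(\EE')$.
\end{proof}

\section{Primary submodules as the zero set of linear forms}
\label{sec_main}

In this section we construct the field $L$ and prove Theorem~\ref{thmA}.

\begin{setup}
\label{setup_main}
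In addition to Setup~\ref{setup_basic}, let $U\subset M$ be $\pp$-primary, and fix
$n\geq0$ with $\pp^{n+1}M\subseteq U$. Put
\[
S=R_\pp/\pp^{n+1}R_\pp,\qquad \mm=\pp S,\qquad V=M_\pp/U_\pp .
\]
Then $S$ is a local ring with $\mm^{n+1}=0$ and residue field $k$. It contains $Q$,
because $\pp\cap A=0$. A bar denotes the image in $k$ of an element or a subfield
of $S$. The $S$-module $V$ is finitely generated, and the natural map
$\pi:M\to V$ has kernel $U$, because $U$ is $\pp$-primary.
\end{setup}

We count a trivial field extension as purely inseparable.

\begin{lemma}
\label{lem_field}
Let $(t_i)$ be a transcendence basis of $k$ over $Q$. There is a field $L$ with
$Q\subseteq L\subseteq S$ such that $\overline L$ contains all the $t_i$ and $k$
is purely inseparable over $\overline L$. In particular, if the basis is
separating, then $\overline L=k$.
\end{lemma}

\begin{proof}
Lift each $t_i$ to some $x_i\in S$. A nonzero polynomial over $Q$, evaluated at the
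$x_i$, has nonzero residue and is therefore a unit. Thus $Q$ and the $x_i$ lie in a
subfield of $S$. By Zorn's lemma they lie in a maximal subfield $L$, and $k$ is
algebraic over $\overline L$.

Let $\alpha\in k$ be separable over $\overline L\cong L$, with minimal polynomial
$f\in L[X]$, and let $a\in S$ be a lift of $\alpha$. Then $f(a)\in\mm$ and $f'(a)$
is a unit. Newton's step $a\mapsto a-f(a)/f'(a)$ preserves the residue of $a$ and
replaces $f(a)$ by a multiple of $f(a)^2$. As $\mm$ is nilpotent, we reach $f(a)=0$
after finitely many steps. Then $L[a]\cong L[X]/(f)$ is a field, so $a\in L$ by
maximality, and $\alpha\in\overline L$.
\end{proof}

Fix such a field $L$. Let $T=k\otimes_L S$, and let $J$ be the kernel of the map
$\mu:T\to k$ given by $a\otimes s\mapsto a\overline s$.

\begin{lemma}
\label{lem_nilp}
If $k\otimes_Q R_\pp$ is Noetherian, then $J^{e+1}=0$ for some $e\ge0$, and
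$\dim_L V<\infty$. If moreover $\overline L=k$, then we can take $e=n$.
\end{lemma}

\begin{proof}
The ring $T$ is Noetherian, being a quotient of $k\otimes_Q R_\pp$. If
$\overline L=k$, then $T=S$ and $J=\mm$, so $J^{n+1}=0$. Otherwise the
characteristic is a prime $p$. The ideal $J$ is generated by the elements
$1\otimes s-\overline s\otimes1$ with $s\in S$. Given $s$, choose a power $q$ of $p$
and $b\in L$ with $\overline s^{\,q}=\overline b$. Then
\[
(1\otimes s-\overline s\otimes1)^q\;=\;1\otimes(s^q-b)\;\in\;1\otimes\mm,
\]
which is nilpotent. So $J$ is generated by nilpotents, and it is nilpotent because
$T$ is Noetherian. In both cases $\dim_LV=\dim_k(k\otimes_LV)$ is finite, by
Remark~\ref{rem_finite}(i) applied to the $T$-module $k\otimes_L V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
(i) Take $L$ from Lemma~\ref{lem_field} and $e$ from Lemma~\ref{lem_nilp}, and put
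\[
\EE'=\big\{\lambda\circ\pi\mid\lambda\in\Hom_L(V,k)\big\}\;\subseteq\;\Hom_A(M,k).
\]
The ring $T$ acts on $\Hom_L(V,k)$ by $((a\otimes s)\lambda)(v)=a\lambda(sv)$.
Hence $R\otimes_A R$ acts on it through the natural map $R\otimes_A R\to T$, and
$\lambda\mapsto\lambda\circ\pi$ is $(R\otimes_A R)$-linear. The natural map sends
$\Delta$ into $J$, and $J^{e+1}=0$. Therefore $\EE'$ is an
$(R\otimes_A R)$-submodule of $\DiffR^e(M,k)$.

Since $\dim_LV<\infty$, the $k$-vector space $\EE'$ has finite dimension, so it is
finitely generated over $R_\pp$. Every nonzero vector of $V$ has a nonzero image
under some $L$-linear map $V\to k$, so $\Sol(\EE')=\Ker(\pi)=U$.

(ii.a) By Remark~\ref{rem_finite}(ii), the hypothesis of part (i) holds. Apply
Lemma~\ref{lem_denom} to $\EE'$.

(ii.b) The extension $Q\subseteq k$ is finitely generated. Such an extension is
separable when $Q$ is perfect, and it has a separating transcendence basis when it
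is separable \cite[Theorems 26.2 and 26.3]{Ma}. Using this basis in
Lemma~\ref{lem_field} gives $\overline L=k$. So the argument above works with $e=n$.
\end{proof}

\begin{remark}
Suppose that $R$ is formally smooth and essentially of finite type over $A$, and
that $M$ is free. Then operators $M\to R/\pp$ lift to operators $M\to R$ with the
same bound on the order \cite[Proposition 3.12]{CR}. So \cite[Corollary B]{CR}
follows from Theorem~\ref{thmA} exactly as it does in that paper.
\end{remark}

\section{The order of the operators and symbolic powers}
\label{sec_order}

We keep Setup~\ref{setup_main}, with $R$ essentially of finite type over $A$. To
obtain the best order, we use only the forms that are $k$-linear on $\mm^nV$.
Operators that are linear on one step of a filtration also appear, for another
purpose, in \cite[\S2]{CJ}.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Apply Lemma~\ref{lem_field} to $t_1,\dots,t_c$. The field $\overline L$ contains
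the separable closure of $Q(t_1,\dots,t_c)$ in $k$, so $[k:\overline L]\le d$. Thus
$T/(1\otimes\mm)T=k\otimes_Lk$ is a $k$-algebra of dimension at most $d$. The image
of $J$ in this algebra is nilpotent by Lemma~\ref{lem_nilp}, so its $d$-th power
is zero. Hence
\begin{equation}
\label{eq_power}
J^{nd}\subseteq(1\otimes\mm^n)T.
\end{equation}

The module $W=\mm^nV$ is a $k$-vector space. Let $H\subseteq\Hom_L(V,k)$ consist of
the forms whose restriction to $W$ is $k$-linear. For $\tau\in T$, $\lambda\in H$
and $w\in W$, we have $(\tau\lambda)(w)=\mu(\tau)\lambda(w)$. Hence $H$ is a
$T$-submodule, and the forms in $JH$ vanish on $W$. A form that vanishes on $W$ is
killed by $1\otimes\mm^n$, so \eqref{eq_power} gives $J^{nd+1}H=0$.

Let $0\ne v\in V$. If $v\notin W$, take an $L$-linear form that vanishes on $W$ and
not at $v$. If $v\in W$, take a $k$-linear form on $W$ that does not vanish at $v$,
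and extend it $L$-linearly to $V$. In either case we have found $\lambda\in H$ with
$\lambda(v)\neq0$. Therefore $\{\lambda\circ\pi\mid\lambda\in H\}$ is an
$(R\otimes_A R)$-submodule of $\DiffR^{nd}(M,k)$ with solution set $U$, and
Lemma~\ref{lem_denom} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
The first inclusion is Theorem~\ref{thmB} for $M=R$, $U=\pp^{(n+1)}$ and $N=R/\pp$.

The second is \cite[Theorem C(i)]{CR}, and here is a direct argument. For
$r\in\pp$, the elements $1\otimes r$ and $\xi_r$ act in the same way on
$\Hom_A(R,R/\pp)$. So every operator in $\DiffR^n(R,R/\pp)$ vanishes on
$\pp^{n+1}$. Let $\delta$ be such an operator, let $f\in\pp^{(n+1)}$, and choose
$s\notin\pp$ with $sf\in\pp^{n+1}$. By the binomial theorem, there is
$\gamma\in R\otimes_A R$ with
\[
s^{n+1}\otimes1=(1\otimes s-\xi_s)^{n+1}\equiv(1\otimes s)\gamma
\pmod{\Delta^{n+1}}.
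\]
Then $s^{n+1}\delta(f)=(\gamma\delta)(sf)=0$, and so $\delta(f)=0$.
\end{proof}

\section{Some examples}
\label{sec_ex}

When $\overline L=k$, Noetherian operators are given by the coordinates in any
$L$-basis of $V$. We begin with a well-known ideal of Palamodov \cite{Pa}.

\begin{example}
Let $A=\mathbb C$, $R=M=\mathbb C[x,y,z]$, $\pp=(x,y)$ and $U=(x^2,y^2,y-xz)$. We can
take $n=1$ and $L=\mathbb C(z)$. The space $V$ has the $L$-basis $1,x$, and $y=zx$
in $V$. Thus
\[
\pi(f)=f(0,0,z)\cdot1+(\partial_xf+z\,\partial_yf)(0,0,z)\cdot x,
\]
and we read off the Noetherian operators $1$ and $\partial_x+z\partial_y$.
\end{example}

The second example shows why we look for $L$ in $S$ and not in $R_\pp$.

\begin{example}
\label{ex_newton}
Let $A=\mathbb R$, $R=M=\mathbb R[x]$, $\pp=(x^2+1)$ and $U=\pp^2$. Here
$k=\mathbb C$ and $S=V=R/\pp^2$. The ring $R_\pp\subset\mathbb R(x)$ contains no
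square root of $-1$, but one Newton step produces the square root
$a=x-(x^2+1)/(2x)$ in $S$. The elements $1$ and $x-a$ form a basis of $V$ over
$L=\mathbb R[a]$, and $\pi(f)=f(a)+f'(a)(x-a)$. The resulting operators are
$f\mapsto f(i)$ and $f\mapsto f'(i)$.
\end{example}

Finally, the bounds in Theorem~\ref{thmB} and Corollary~\ref{corC} are sharp. The
case $q=p$, $n=1$ of the following computation is \cite[Example 5.3]{CR}.

\begin{example}
\label{ex_sharp}
Let $q$ be a power of a prime $p$, and take $A=\mathbb F_p(t)$, $R=A[x]$ and
$\pp=(x^q-t)$, so that $d=q$. On $\Hom_A(R,R/\pp)$, the element
$\xi_x^q=1\otimes x^q-x^q\otimes1$ acts as $1\otimes(x^q-t)$. So for $n\ge1$ and
every $\delta\in\DiffR^{nq-1}(R,R/\pp)$ we have
\[
\delta\big((x^q-t)^n\big)=(\xi_x^{nq}\delta)(1)=0.
\]
Since $(x^q-t)^n\notin\pp^{n+1}=\pp^{(n+1)}$, this primary ideal cannot be described
by operators of order less than $nd$.
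\end{example}

\end{document}
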